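\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Real}{\mathbb R}
\newcommand{\F}{\mathcal{F}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\qprob}{\mathbb{Q}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\indic}{\mathbb{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\tc}{\tilde{c}}
\newcommand{\pare}[1]{\left(#1\right)}
\newcommand{\bra}[1]{\left[#1\right]}

\begin{document}

\title[A short verification proof for Epstein-Zin utility]{A short verification proof for consumption investment optimization with Epstein-Zin utility}
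\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xing's verification theorem for an Epstein-Zin agent who trades in an incomplete market with unbounded market price of risk, and whose risk aversion and elasticity of intertemporal substitution exceed one. The hard step in existing proofs is the uniform integrability of the candidate value process. It has been obtained from a Lyapunov function or from entropy estimates. Here it follows from one application of H\"older's inequality, which pairs the candidate state price density with the myopic portfolio. The argument needs neither a Lyapunov function nor a Markovian state variable, and it gives optimality among all admissible strategies.
\end{abstract}

\keywords{Epstein-Zin utility, Verification theorem, State price density, Backward stochastic differential equation}


\maketitle

\section{Introduction}\label{sec: intro}

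An agent with Epstein-Zin utility \cite{DE} has a relative risk aversion $\gamma$ and an elasticity of intertemporal substitution $\psi$ which can be chosen separately. Asset pricing models such as \cite{BY} take $\gamma,\psi>1$. In this range the aggregator is not Lipschitz and not jointly concave, so classical verification theorems for recursive utility do not apply. Markets with bounded coefficients are treated in \cite{KSS}, but the usual models of stochastic volatility and return predictability have an unbounded market price of risk.

Xing \cite[Theorem 2.14]{Xing} solved the finite horizon problem in such markets. A quadratic backward stochastic differential equation (BSDE) produces a process $Y$ and a candidate strategy with wealth $\cW^*$. It\^o's formula shows that the candidate is optimal, provided that $(\cW^*)^{1-\gamma}e^Y$ is of class $D$. This property is the main difficulty. It amounts to saying that a certain stochastic exponential is a martingale. The proof in \cite[Lemma B.2]{Xing} assumes a Lyapunov function for the state variable, and combines it with the Feynman-Kac formula, local BMO estimates, and a sequence of measure changes.

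Matoussi and Xing \cite{MX} later enlarged the class of competing strategies through a dual problem, keeping the Markovian setting when coefficients are unbounded. The simplest alternative to the Lyapunov argument that we know is due to Feng, Tian, and Zheng \cite{FTZ} and Hu, Liang, and Tang \cite{HLT}. Following \cite{DHR}, they estimate exponential moments of $Y$, bound the relative entropy of the stopped stochastic exponential, and apply the criterion of de la Vall\'ee Poussin. They assume exponential moments of the market coefficients, which \cite{Xing} does not. The recent papers \cite{BL, Tai} concern an infinite horizon and a different range of $(\gamma,\psi)$.

This paper proves Xing's theorem under a subset of its hypotheses. The proof is simpler than the earlier ones in three respects.

First, and most importantly, the class $D$ property is read off from the identity
\begin{equation}\label{eq: key}
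 (\cW^*)^{1-\gamma}e^{Y} = \pare{(\cW^*)^{-\gamma}e^{Y}\,\hW}^{1-\frac1\gamma}\pare{\hW^{1-\gamma}e^{Y}}^{\frac1\gamma},
\end{equation}
where $\hW$ is the wealth of the myopic portfolio. Up to a bounded factor, the first bracket is a deflated wealth process. It is therefore bounded in $L^1$, whether or not the deflator comes from a true martingale. The second bracket is of class $D$, because $Y$ is bounded from above and $\hW^{1-\gamma}$ is explicit. H\"older's inequality finishes the argument. It uses no Lyapunov function, BMO estimate, entropy bound, or change of measure.

Second, the utility process is constructed by one monotone iteration of conditional expectations. This replaces the two truncations and the localization in \cite[Appendix A]{Xing}.

Third, adding $\varepsilon\hW$ to any competing wealth process gives it the class $D$ property. So optimality holds among all admissible strategies, and no dual problem is needed to see this.

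We believe that the use of \eqref{eq: key} for verification is new, but it has clear antecedents. That a power of a deflator with exponent in $(0,1)$ is automatically uniformly integrable is familiar from duality theory \cite{KS}; Monoyios and Mostovyi \cite{MM} note the corresponding integrability for the Epstein-Zin dual. Verification through the candidate deflator appears in \cite{DS, SS} and, for power utility, in \cite{Nutz}. The perturbation is adapted from Herdegen, Hobson, and Jerome \cite{HHJ}, who add a multiple of the candidate optimum. The iteration is the classical method of sub- and supersolutions \cite{Sat}. The BSDE, the two It\^o computations, the comparison lemma, and the moment estimate for optimal consumption come from \cite{Xing}, which builds on \cite{HIM, CH}. We prove all of these again. Beyond standard stochastic calculus, the main results use only two theorems of Kobylanski \cite{Kob} on BSDEs with bounded data. As in \cite{Xing}, they serve to construct $Y$ by the localization of \cite{BH}.

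Section \ref{sec: main} describes the problem and states the results. Section \ref{sec: application} discusses two examples. The proofs of the results in Section \ref{sec: main} are in the appendices.

\section{Main results}\label{sec: main}

\subsection{Epstein-Zin preferences}\label{subsec: EZ}

Fix $T>0$. Let $W$ and $W^\bot$ be independent Brownian motions of dimensions $k$ and $n$. Write $(\F_t)$ for their augmented filtration, $(\F^W_t)$ for that of $W$ alone, and $\expec_t$ for $\expec[\,\cdot\,|\F_t]$. Martingales are taken in their continuous versions, and $\cE$ denotes the stochastic exponential. A process is of \emph{class $D$} if its values at stopping times $\tau\le T$ form a uniformly integrable family.

Throughout the paper,
\[
 \gamma>1,\qquad \psi>1,\qquad \delta>0,\qquad \theta:=\frac{1-\gamma}{1-1/\psi}<0.
\]
The aggregator and the bequest utility are
\[
 f(c,v):=\delta\,\frac{c^{1-\frac1\psi}}{1-\frac1\psi}\pare{(1-\gamma)v}^{1-\frac1\theta}-\delta\theta v,\qquad U(c):=\frac{c^{1-\gamma}}{1-\gamma},\qquad c\ge 0,\ v\le 0.
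\]
A consumption stream is a nonnegative progressively measurable process $c$. It is a rate before $T$ and a lump sum at $T$. Define
\begin{align*}
 \C_0&:=\Big\{c:\ \int_0^T c_s^{1-\frac1\psi}ds<\infty \text{ a.s. and } \expec\big[c_T^{1-\gamma}\big]<\infty\Big\},\\
 \C_a&:=\Big\{c\in\C_0:\ \expec\Big[\int_0^T e^{-\delta s}c_s^{1-\frac1\psi}ds\Big]<\infty\Big\}.
\end{align*}
The smaller class $\C_a$ is the one used in \cite{Xing}. The next result defines the \emph{Epstein-Zin utility} $V^c$.

\begin{prop}\label{prop: EZ}
 For each $c\in\C_0$ there is a unique continuous, strictly negative process $V^c$ of class $D$ such that $V^c_T=U(c_T)$ and $V^c+\int_0^\cdot f(c_s,V^c_s)\,ds$ is a local martingale. It satisfies
 \begin{equation}\label{eq: EZ}
  V^c_t=\expec_t\bra{\int_t^T f(c_s,V^c_s)\,ds+U(c_T)},\qquad t\in[0,T].
 \end{equation}
\end{prop}

\subsection{Consumption investment optimization}\label{subsec: opt}

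The market has a riskless asset $S^0$ and $n$ risky assets $S$, with
\[
 dS^0_t=S^0_tr_t\,dt,\qquad dS_t=\mathrm{diag}(S_t)\bra{(r_t1_n+\mu_t)\,dt+\sigma_t\,dW^\rho_t}.
\]
Here $dW^\rho=\rho\,dW+\rho^\bot dW^\bot$. The processes $\rho$ and $\rho^\bot$ take values in $\Real^{n\times k}$ and $\Real^{n\times n}$, and $\rho\rho'+\rho^\bot(\rho^\bot)'$ is the identity matrix. A prime denotes transposition.

\begin{ass}\label{ass: coeff}
 All coefficients are progressively measurable for $(\F^W_t)$. The processes $r,\mu,\sigma$ are continuous and $\sigma$ is invertible. With $\lambda:=\sigma^{-1}\mu$, there is a constant $h_{\max}\ge0$ such that
 \[
  h:=(1-\gamma)\Big(r+\frac{|\lambda|^2}{2\gamma}\Big)\le h_{\max}.
 \]
\end{ass}

Let the progressively measurable process $\pi$ give the fractions of wealth held in the risky assets, and put $p:=\sigma'\pi$. A \emph{wealth process} with consumption rate $c$ is a continuous solution of
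\begin{equation}\label{eq: wealth}
 d\cW_t=\cW_t\bra{(r_t+p_t'\lambda_t)\,dt+p_t'\,dW^\rho_t]}-c_t\,dt
\end{equation}
with $\int_0^T(|\cW_tp_t|^2+c_t)\,dt<\infty$ a.s. Fix an initial wealth $w>0$. We call $(\pi,c)$ \emph{admissible} if $c\in\C_0$, its wealth process started from $w$ is nonnegative, and $c_T\le\cW_T$. The problem is to maximize $V^c_0$.

The solution is expressed through the BSDE
\begin{equation}\label{eq: bsde}
 Y_t=\int_t^T H(s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,
\end{equation}
where $Z$ is a row vector and
\begin{equation}\label{eq: H}
\begin{split}
 H(t,y,z)&:=(1-\gamma)r_t+\frac12|z|^2-\frac{\gamma-1}{2\gamma}\,|\lambda_t+\rho_tz'|^2+g(y),\\
 g(y)&:=\theta\,\frac{\delta^\psi}{\psi}\,e^{-\frac\psi\theta y}-\delta\theta.
\end{split}
\end{equation}
A solution is a progressively measurable pair with $Y$ continuous and $\int_0^T|Z_s|^2ds<\infty$ a.s.

\begin{prop}\label{prop: existence}
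 Under Assumption \ref{ass: coeff}, \eqref{eq: bsde} has a solution with $Y_t\le(h_{\max}-\delta\theta)(T-t)$.
\end{prop}

From now on, $(Y,Z)$ is \emph{any} solution of \eqref{eq: bsde} with $Y$ bounded from above by a constant. The candidate strategy is given by
\begin{equation}\label{eq: opt}
 p^*=\sigma'\pi^*:=\frac1\gamma(\lambda+\rho Z'),\qquad \tc^*:=\delta^\psi e^{-\frac\psi\theta Y},
\end{equation}
with $c^*_t:=\tc^*_t\cW^*_t$ for $t<T$ and $c^*_T:=\cW^*_T$. Its wealth is the strictly positive process
\[
 \cW^*=w\exp\Big(\int_0^\cdot\big(r_s+(p^*_s)'\lambda_s-\tc^*_s\big)ds\Big)\,\cE\Big(\int(p^*)'dW^\rho\Big).
\]
Note that $\tc^*$ is bounded, since $\theta<0$. As in \cite{Xing}, an admissible strategy is \emph{permissible} if $c\in\C_a$ and $\cW^{1-\gamma}e^Y$ is of class $D$.

The next assumption supplies the process $\hW$ in \eqref{eq: key}.

\begin{ass}\label{ass: benchmark}
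 At least one of the following holds:
 \begin{enumerate}[i)]
  \item $r$ is bounded from below by a constant;
  \item $\expec\big[\cE\big(\frac{1-\gamma}{\gamma}\int\lambda'\rho\,dW\big)_T\big]=1$.
 \end{enumerate}
\end{ass}

The last assumption is used only to place $c^*$ in $\C_a$.

\begin{ass}\label{ass: Q0}
 The formula $d\qprob^0/d\prob=\cE(-\int\lambda'dW^\rho)_T$ defines a probability measure, and
 \[
  \expec^{\qprob^0}\bra{e^{(\psi-1)\int_0^T r_s^+ds}\pare{d\prob/d\qprob^0}^\psi}<\infty.
 \]
\end{ass}

\begin{thm}\label{thm: verification}
 Let Assumptions \ref{ass: coeff} and \ref{ass: benchmark} hold.
 \begin{enumerate}[i)]
  \item The process $(\cW^*)^{1-\gamma}e^Y$ is of class $D$, the strategy $(\pi^*,c^*)$ is admissible, and $V^{c^*}=U(\cW^*)e^Y$.
  \item Every admissible $(\pi,c)$, with wealth $\cW$, satisfies $V^c\le U(\cW)e^Y$. Hence $(\pi^*,c^*)$ is optimal among admissible strategies, and the optimal utility is
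  \[
   \frac{w^{1-\gamma}}{1-\gamma}\,e^{Y_0}.
  \]
  \item If Assumption \ref{ass: Q0} also holds, then $c^*\in\C_a$. Hence $(\pi^*,c^*)$ is permissible and is optimal among permissible strategies.
 \end{enumerate}
\end{thm}

\begin{rem}\label{rem: Xing}
 This contains \cite[Theorem 2.14]{Xing}. There $r,\mu,\sigma,\rho$ are locally Lipschitz functions of a nonexplosive diffusion driven by $W$, so Assumption 2.6 of that paper implies Assumption \ref{ass: coeff}. Its Assumptions 2.7 i) and 2.11 are Assumptions \ref{ass: benchmark} ii) and \ref{ass: Q0}. Its generator and candidate strategy agree with \eqref{eq: H} and \eqref{eq: opt}, because $\sigma'(\sigma\sigma')^{-1}\sigma$ is the identity, and its solution $Y$ is bounded from above. Its two remaining hypotheses, the moment condition 2.7 ii) and the Lyapunov condition 2.10, are not needed.
\end{rem}

\begin{rem}
 Under Assumptions \ref{ass: coeff} and \ref{ass: benchmark} only one solution of \eqref{eq: bsde} is bounded from above. If $\tilde Y$ is another, apply part ii) for $\tilde Y$ to the strategy built from $Y$. This gives $\tilde Y\le Y$, and equality follows by symmetry.
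\end{rem}

The proof uses the utility gradient of \cite{DS, SS} at the candidate strategy. In the form found in \cite{Xing}, it is
\begin{equation}\label{eq: D}
 D^*_t:=\exp\Big(\int_0^t\big((\theta-1)\tc^*_s-\delta\theta\big)ds\Big)\,\frac{(\cW^*_t)^{-\gamma}e^{Y_t}}{w^{-\gamma}e^{Y_0}}.
\end{equation}
The exponential factor in front lies between two positive constants.

\begin{lem}\label{lem: deflator}
 Let Assumption \ref{ass: coeff} hold. For every nonnegative wealth process $\cW$ with consumption rate $c$, the process $D^*\cW+\int_0^\cdot D^*_sc_s\,ds$ is a nonnegative local martingale.
\end{lem}

This is a pure It\^o computation. In \cite{Xing} it comes after the verification theorem, whereas here it is the tool that proves that theorem. The second main result of that paper, \cite[Theorem 2.16]{Xing}, also follows.

\begin{thm}\label{thm: state price}
 Under Assumptions \ref{ass: coeff} and \ref{ass: benchmark}, $D^*\cW^*+\int_0^\cdot D^*_sc^*_s\,ds$ is a martingale. Every admissible $(\pi,c)$ satisfies
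 \[
  \expec\bra{D^*_T\cW_T+\int_0^TD^*_sc_s\,ds}\le w=\expec\bra{D^*_T\cW^*_T+\int_0^TD^*_sc^*_s\,ds}.
 \]
\end{thm}

\section{Examples}\label{sec: application}

In the models below $\rho$ is constant, and Assumptions \ref{ass: coeff} and \ref{ass: benchmark} hold. So parts i) and ii) of Theorem \ref{thm: verification} and Theorem \ref{thm: state price} apply.

\subsection{Stochastic volatility}
Let $r=r_0+r_1X$, $\lambda=\lambda_0\sqrt X$, and $\sigma=\sigma_0\sqrt X$, where $r_1\ge0$ and $\sigma_0$ is invertible. The variance $X$ may be any strictly positive, continuous, $(\F^W_t)$-adapted process, since $r\ge r_0$ already gives both assumptions. This covers the Heston model under Feller's condition. It also covers rough volatility models in which $\log X$ is a continuous Gaussian Volterra process driven by $W$; compare \cite[Remark 4.2]{FTZ}.

\subsection{Linear diffusion}
Let $dX=-bX\,dt+a\,dW$, $r=r_0+r_1X$, and $\lambda=\lambda_0+\lambda_1X$, with $\sigma$ constant and invertible. If $r_1=0$ or $\lambda_1\ne0$, then $h$ is bounded from above. Moreover $|\lambda_t|$ is at most a constant times $1+\sup_{s\le t}|W_s|$, so Assumption \ref{ass: benchmark} ii) follows from Bene\v s' criterion \cite[Corollary 3.5.16]{KaSh}. Of the two parameter restrictions in \cite[Proposition 3.4]{Xing}, the first produces a Lyapunov function and can be dropped. The second ensures Assumption \ref{ass: Q0} and matters only for part iii) of Theorem \ref{thm: verification}.

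\appendix

\section{Proofs in Section \ref{subsec: EZ}}

We work with the positive process $J=(1-\gamma)V$. With $\beta:=-\delta\theta>0$, its aggregator is
\[
 F(c,u):=(1-\gamma)f\Big(c,\frac{u}{1-\gamma}\Big)=\beta u-\beta c^{1-\frac1\psi}u^{1-\frac1\theta},\qquad u\ge0.
\]

\begin{lem}\label{lem: comparison}
 Let $c\in\C_0$, and let $K,J$ be nonnegative continuous processes of class $D$ with $K_T\le J_T$. Suppose that $K+\int_0^\cdot F(c_s,K_s)ds$ is a local submartingale and $J+\int_0^\cdot F(c_s,J_s)ds$ is a local martingale. Then $K\le J$.
\end{lem}

\begin{proof}
 Write $F(c,K)-F(c,J)=\alpha(K-J)$, with $\alpha=0$ where $K=J$. By the mean value theorem, $\alpha\le\beta$ and $\int_0^T|\alpha_s|ds<\infty$ a.s. The process $e^{\int_0^\cdot\alpha_sds}(K-J)$ is then a local submartingale of class $D$, hence a submartingale. Its terminal value is nonpositive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: EZ}]
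 Lemma \ref{lem: comparison} gives uniqueness. For existence, put $\xi:=c_T^{1-\gamma}>0$ and
 \[
  N_t:=e^{\beta(T-t)}\expec_t[\xi],\qquad \ell_t:=\beta\big(1-\tfrac1\theta\big)c_t^{1-\frac1\psi}N_t^{-\frac1\theta},\qquad \Gamma_t:=e^{-\int_0^t\ell_sds}>0.
 \]
 On $[0,N_t]$ the function $u\mapsto F(c_t,u)+\ell_tu$ is nondecreasing, with values in $[0,(\beta+\ell_t)N_t]$. For progressively measurable $J$ with $0\le J\le N$, define the continuous process
 \[
  \Phi(J)_t:=\Gamma_t^{-1}\,\expec_t\bra{\Gamma_T\xi+\int_t^T\Gamma_s\big(F(c_s,J_s)+\ell_sJ_s\big)ds}.
 \]
 The process $\Gamma N+\int_0^\cdot\Gamma_s(\beta+\ell_s)N_s\,ds$ is a nonnegative local martingale, hence a supermartingale. Therefore $0<\Phi(J)\le N$.

 The map $\Phi$ preserves order, so the iterates $0,\Phi(0),\Phi(\Phi(0)),\dots$ increase to some $J\le N$. By monotone convergence, $J=\Phi(J)$ holds $dt\otimes d\prob$-a.e. Replacing $J$ by $\Phi(J)$, we obtain a continuous fixed point with $0<J\le N$ and $J_T=\xi$. It is of class $D$ because $N$ is. The fixed point equation says that
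 \[
  d(\Gamma J)+\Gamma\big(F(c,J)+\ell J\big)dt=\Gamma\big(dJ+F(c,J)\,dt\big)
 \]
 is the differential of a martingale. So $J+\int_0^\cdot F(c_s,J_s)ds$ is a local martingale, and we take $V^c:=J/(1-\gamma)$.

 Taking expectations along a localizing sequence and using $J\le N$, we get
 \[
  \expec\bra{\int_0^T\beta c_s^{1-\frac1\psi}J_s^{1-\frac1\theta}ds}\le(1+\beta T)e^{\beta T}\expec[\xi].
 \]
 Thus $\expec\int_0^T|F(c_s,J_s)|ds<\infty$. The local martingale is therefore of class $D$, which gives \eqref{eq: EZ}.
\end{proof}

\section{Proofs in Section \ref{subsec: opt}}

We first construct $Y$, working in the filtration $(\F^W_t)$. Call a progressively measurable generator $G(t,y,z)$ \emph{standard} if it is continuous in $(y,z)$ and $|G|$ is at most a constant times $1+|z|^2$. A \emph{bounded solution} for $(G,\xi)$ is a solution of $Y_t=\xi+\int_t^TG(s,Y_s,Z_s)ds-\int_t^TZ_sdW_s$ with $Y$ bounded and $Z\in L^2(dt\otimes d\prob)$. For standard $G$ we use two facts. They are \cite[Theorem 2.3 and Proposition 2.4]{Kob}, the second in the form of \cite[Lemma 3]{BH}.
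\begin{enumerate}
 \item[(K1)] For bounded $\xi$ there is a bounded solution $(Y,Z)$ which is minimal: $Y\le\tilde Y$ whenever $(\tilde Y,\tilde Z)$ is a bounded solution for $(\tilde G,\xi)$ and $\tilde G\ge G$ is standard.
 \item[(K2)] Let $(Y^m,Z^m)$ be bounded solutions for $(G,\xi^m)$, with $Y^m$ uniformly bounded and nonincreasing in $m$. Then $Z^m$ converges in $L^2(dt\otimes d\prob)$ to some $Z$, and $(\inf_mY^m,Z)$ is a bounded solution for $(G,\inf_m\xi^m)$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop: existence}]
 Put $C:=h_{\max}-\delta\theta>0$, so that $H(t,y,0)=h_t+g(y)\le C$. Note that $g$ is bounded on $(-\infty,CT]$. For $m\ge0$ define $\tau_m:=\inf\{t:|r_t|+|\lambda_t|\ge m\}\wedge T$ and the standard generator
 \[
  H^m(t,y,z):=\indic_{\{t<\tau_m\}}H(t,y\wedge CT,z)+\indic_{\{t\ge\tau_m\}}C.
 \]
 Let $(Y^m,Z^m)$ be the minimal bounded solution for $(H^m,0)$. After $\tau_m$ it equals $(C(T-t),0)$. Hence $H^{m+1}\le H^m$ along this solution, which is therefore also a solution for $(H^m\vee H^{m+1},0)$. By (K1) and $\tau_0=0$,
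 \[
  Y^{m+1}_t\le Y^m_t\le Y^0_t=C(T-t).
 \]
 In particular, the truncation $y\wedge CT$ has no effect.

 For a lower bound, put $\eta:=|h|+\gamma|\lambda|^2+\sup_{y\le CT}|g(y)|$. Since $|\rho z'|\le|z|$, for $y\le CT$ we have
 \[
  H(t,y,z)\ge h_t+g(y)+\frac{|z|^2}{2\gamma}-|\lambda_t||z|\ge\frac{|z|^2}{4\gamma}-\eta_t.
 \]
 Thus $H^m(t,Y^m_t,Z^m_t)\ge|Z^m_t|^2/(4\gamma)-\eta_t$, both before and after $\tau_m$. By It\^o's formula, $\exp\big(\frac1{2\gamma}(Y^m-\int_0^\cdot\eta_sds)\big)$ is a positive local supermartingale. Consequently
 \[
  e^{Y^m_t/(2\gamma)}\ge L_t:=\expec\Big[e^{-\frac1{2\gamma}\int_0^T\eta_sds}\,\Big|\,\F^W_t\Big],
 \]
 and $L$ is a continuous, strictly positive martingale.

 The stopping times $\nu_j:=\tau_j\wedge\inf\{t:L_t\le L_0/j\}$ increase, and a.s.\ equal $T$ for large $j$. For $m\ge j$, the processes $Y^m_{\cdot\wedge\nu_j}$ are uniformly bounded and solve BSDEs with the same generator $\indic_{\{t<\nu_j\}}H^j$. By (K2), $Z^m$ converges on each $[0,\nu_j]$. The limits define one process $Z$, and $Y:=\inf_mY^m$ satisfies $dY=-H(t,Y,Z)dt+Z\,dW$ on each $[0,\nu_j]$. Since $Y_T=0$, the pair $(Y,Z)$ solves \eqref{eq: bsde}.
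\end{proof}

The rest of the appendix uses only that $(Y,Z)$ solves \eqref{eq: bsde} and that $Y$ is bounded from above. We omit time subscripts. By \eqref{eq: opt},
\begin{equation}\label{eq: H along}
 H(\cdot,Y,Z)=(1-\gamma)r+\frac12|Z|^2-\frac{\gamma(\gamma-1)}2|p^*|^2+\frac\theta\psi\,\tc^*-\delta\theta.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem: deflator}]
 The local martingale part of $Y-\gamma\log\cW^*$ is $M:=\int Z\,dW-\gamma\int(p^*)'dW^\rho$. Since $\rho Z'=\gamma p^*-\lambda$,
 \[
  d\langle M,W^\rho\rangle=-\lambda\,dt,\qquad d\langle M\rangle=\big(|Z|^2+2\gamma(p^*)'\lambda-\gamma^2|p^*|^2\big)dt.
 \]
 Using \eqref{eq: H along} and $\gamma-\theta/\psi=1-\theta$, we obtain
 \begin{align*}
  d(Y-\gamma\log\cW^*)&=dM-\Big[H(\cdot,Y,Z)+\gamma\big(r+(p^*)'\lambda-\tc^*-\tfrac12|p^*|^2\big)\Big]dt\\
  &=dM-\tfrac12d\langle M\rangle-r\,dt-\big((\theta-1)\tc^*-\delta\theta\big)dt.
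 \end{align*}
 By \eqref{eq: D}, $D^*=e^{-\int_0^\cdot r_sds}\,\cE(M)$. The product rule and \eqref{eq: wealth} now show that the drift of $D^*\cW$ is
 \[
  D^*\big(\cW(r+p'\lambda)-c\big)-rD^*\cW-D^*\cW p'\lambda=-D^*c.\qedhere
 \]
\end{proof}

\begin{lem}\label{lem: benchmark}
 Under Assumptions \ref{ass: coeff} and \ref{ass: benchmark}, there is a strictly positive wealth process $\hW$, with $\hW_0=1$ and zero consumption rate, such that $\hW^{1-\gamma}e^Y$ is of class $D$.
\end{lem}

\begin{proof}
 Since $e^Y$ is bounded, it is enough that $\hW^{1-\gamma}$ be of class $D$. If $r$ is bounded from below, take $\hW=e^{\int_0^\cdot r_sds}$; then $\hW^{1-\gamma}$ is bounded. Otherwise take the myopic portfolio $p=\lambda/\gamma$, for which
 \[
  \hW^{1-\gamma}=e^{\int_0^\cdot h_sds}\;\cE\Big(\frac{1-\gamma}\gamma\int\lambda'\rho\,dW\Big)\,\cE\Big(\frac{1-\gamma}\gamma\int\lambda'\rho^\bot dW^\bot\Big).
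 \]
 Given $\F^W_T$, the process $W^\bot$ is a Brownian motion and $\lambda'\rho^\bot$ is a deterministic square integrable function. So the last factor has conditional mean one. By Assumption \ref{ass: benchmark} ii), the product of the two stochastic exponentials has mean one at $T$. Being a positive local martingale, it is a martingale, hence of class $D$. The first factor is at most $e^{h_{\max}T}$.
\end{proof}

The next lemma replaces the Lyapunov and entropy arguments.

\begin{lem}\label{lem: class D}
 Under Assumptions \ref{ass: coeff} and \ref{ass: benchmark}, $K^*:=(\cW^*)^{1-\gamma}e^Y$ is of class $D$.
\end{lem}

\begin{proof}
 By \eqref{eq: D}, $(\cW^*)^{-\gamma}e^Y\le C_1D^*$ for a constant $C_1$. By Lemma \ref{lem: deflator}, $\expec[D^*_\tau\hW_\tau]\le1$ for every stopping time $\tau\le T$. For any event $A$, \eqref{eq: key} and H\"older's inequality give
 \[
  \expec\big[K^*_\tau\,\indic_A\big]\le C_1^{1-\frac1\gamma}\;\expec\big[\hW_\tau^{1-\gamma}e^{Y_\tau}\,\indic_A\big]^{\frac1\gamma}.
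 \]
 By Lemma \ref{lem: benchmark}, the right-hand side is bounded, and it tends to zero as $\prob(A)\to0$, uniformly in $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: verification}]
 Let $\cW$ be a strictly positive wealth process, with any initial value. Put $\tc:=c/\cW$ and $K:=\cW^{1-\gamma}e^Y$. By It\^o's formula and \eqref{eq: H along}, the drift of $K$ divided by $K$ is
 \begin{multline*}
  (1-\gamma)\big(r+p'(\lambda+\rho Z')-\tc\big)+\frac{\gamma(\gamma-1)}2|p|^2+\frac12|Z|^2-H(\cdot,Y,Z)\\
  =\frac{\gamma(\gamma-1)}2|p-p^*|^2+(\gamma-1)\tc-\frac\theta\psi\,\tc^*+\delta\theta.
 \end{multline*}
 Also $F(c,K)/K=\theta\,\tc^{1-1/\psi}(\tc^*)^{1/\psi}-\delta\theta$, and $\gamma-1=|\theta|(1-1/\psi)$. Hence $K+\int_0^\cdot F(c_s,K_s)ds$ has drift
 \begin{equation}\label{eq: drift}
  K\bra{\frac{\gamma(\gamma-1)}2|p-p^*|^2+|\theta|\Big(\big(1-\tfrac1\psi\big)\tc+\tfrac1\psi\,\tc^*-\tc^{1-\frac1\psi}(\tc^*)^{\frac1\psi}\Big)}.
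 \end{equation}
 This is nonnegative by the weighted inequality of arithmetic and geometric means. It vanishes for the candidate strategy.

 \smallskip
 i) By Lemma \ref{lem: class D}, $K^*$ is of class $D$. In particular $(c^*_T)^{1-\gamma}=K^*_T$ is integrable. The paths of $c^*$ are bounded, so $c^*\in\C_0$ and $(\pi^*,c^*)$ is admissible. Since \eqref{eq: drift} vanishes, uniqueness in Proposition \ref{prop: EZ} gives $K^*=(1-\gamma)V^{c^*}$.

 \smallskip
 ii) Let $(\pi,c)$ be admissible with wealth $\cW$, and let $\varepsilon>0$. Equation \eqref{eq: wealth} is linear in $(\cW,\cW p,c)$. So $\cW+\varepsilon\hW$ is a strictly positive wealth process with the same consumption rate $c$. Put
 \[
  K^\varepsilon:=(\cW+\varepsilon\hW)^{1-\gamma}e^Y\le\varepsilon^{1-\gamma}\,\hW^{1-\gamma}e^Y.
 \]
 This process is of class $D$ by Lemma \ref{lem: benchmark}, and $K^\varepsilon_T\le c_T^{1-\gamma}$. By \eqref{eq: drift}, $K^\varepsilon+\int_0^\cdot F(c_s,K^\varepsilon_s)ds$ is a local submartingale. Lemma \ref{lem: comparison} yields $K^\varepsilon\le(1-\gamma)V^c$. Let $\varepsilon\downarrow0$ and divide by $1-\gamma<0$.

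 \smallskip
 iii) Under $\qprob^0$, the process $e^{-\int_0^\cdot r_sds}\cW^*$ is a positive local supermartingale, so its mean is at most $w$. For each $t\le T$, H\"older's inequality gives
 \begin{align*}
  \expec\big[(\cW^*_t)^{1-\frac1\psi}\big]&=\expec^{\qprob^0}\bra{\frac{d\prob}{d\qprob^0}\,e^{(1-\frac1\psi)\int_0^tr_sds}\Big(e^{-\int_0^tr_sds}\,\cW^*_t\Big)^{1-\frac1\psi}}\\
  &\le\expec^{\qprob^0}\bra{\Big(\frac{d\prob}{d\qprob^0}\Big)^\psi e^{(\psi-1)\int_0^Tr^+_sds}}^{\frac1\psi}w^{1-\frac1\psi}.
 \end{align*}
 The bound is finite and does not depend on $t$. Since $\tc^*$ is bounded, $c^*\in\C_a$. With i), this shows that $(\pi^*,c^*)$ is permissible. Permissible strategies are admissible, so ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: state price}]
 By \eqref{eq: D} and the boundedness of $\tc^*$, both $D^*\cW^*$ and $D^*c^*$ are at most a constant times $K^*$. By Lemma \ref{lem: class D}, the local martingale $D^*\cW^*+\int_0^\cdot D^*_sc^*_s\,ds$ is of class $D$, hence a martingale. For any admissible strategy, the nonnegative local martingale in Lemma \ref{lem: deflator} is a supermartingale starting from $w$. This gives the inequality.
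\end{proof}

\end{document}
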